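\documentclass[11pt]{article}
\usepackage{times,amsmath,amsfonts}
\newcommand{\II}{\mathbb{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{A SHORT PROOF OF THE ADAPTIVE MINIMAXITY OF BAYESIAN WAVELET ``TESTIMATION''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abramovich, Grinshtein, Petsa and Sapatinas (2010) showed that maximum a posteriori thresholding, applied to each level of a wavelet expansion, recovers a function and its derivatives from white noise at the minimax rates over Besov balls. We give a short and elementary proof of their theorem, for all the priors and parameters that it covers.

The only probabilistic ingredient is a bound on the exponential moments of the sum of the largest squares in a Gaussian sample, which follows from the inequalities of H\"older and Jensen. It yields an oracle inequality for every prior on the number of non-zero means, without concentration of measure or general model selection theory. A single risk bound then serves all the thresholded levels. The results of the same authors on $l_p$-balls and on global thresholding are recovered as well.
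\end{abstract}

\section{Introduction}
Suppose that a function $f\in L^2[0,1]$ is to be recovered from an observation of
\begin{equation}\label{eq:wn}
dY_n(t)=f(t)\,dt+\sigma n^{-1/2}\,dW(t),\quad t\in[0,1],
\end{equation}
where $W$ is a standard Wiener process and $\sigma>0$ is known. The function lies in a Besov ball $B^s_{p,q}(M)$ whose parameters are unknown. Abramovich et al.\ (2010) proposed to keep, at each resolution level, the set of empirical wavelet coefficients that has the largest posterior probability under a hierarchical prior. Their main result is their Theorem 3, which contains their Theorem 2. It states that the $m$th derivative of this estimator has quadratic risk of the minimax order $n^{-2(s-m)/(2s+1)}$.

The original proof has three layers. The first is the model selection theorem of Birg\'e \& Massart (2001), which rests on Gaussian concentration. The second consists of the risk bounds that Abramovich et al.\ (2007) derived from it. Their Theorem 1 requires an upper bound on the prior that is not among the hypotheses here, so the proof uses a variant with a restricted range of models, together with their analysis of sparse $l_p$-balls. The third layer treats four kinds of $l_p$-balls and divides the resolution levels accordingly, separately for $p\ge2$ and $p<2$.

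Related arguments exist for other penalties. Johnstone \& Paul (2014) obtained exact adaptive rates in linear inverse problems from an oracle inequality of the Birg\'e--Massart type and a similar division into zones. Closest to our approach is that of Cavalier \& Rei\ss\ (2013), who bounded the noise through its order statistics, using the risk hull idea of Cavalier \& Golubev (2006). In both papers the penalty is chosen large enough for the proof to work. In our problem it is dictated by the prior, and it can be smaller than either of theirs.

We replace the first two layers by one inequality. If $U_\kappa$ is the sum of the $\kappa$ largest squares among $N$ independent standard normal variables, then
$$
E(e^{tU_\kappa/2})\le\binom N\kappa^{t}(1-t)^{-\kappa/2},\quad 0\le t<1.
$$
A union bound gives the same expression with the exponent $1$ in place of $t$. The smaller exponent shows that the Bayesian penalty dominates the noise with a factor to spare, whatever the prior, and the oracle inequality then follows by a deterministic comparison. We have not found this moment bound in the literature, although its ingredients are classical. The third layer is replaced by a single bound at each level. This bound loses a logarithm, which is harmless in a geometric sum.

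The only results used without proof are two standard properties of wavelet bases, stated in Section \ref{sec:alg}, which the original proof also uses. The entire proof of the main result, Theorem \ref{th:level} below, is in Sections \ref{pf:prop}--\ref{pf:level} of the Appendix.

\section{Estimation in the Gaussian sequence model}
\subsection{The maximum a posteriori procedure}\label{sec:map}
The procedure is scale equivariant, so we take the noise variance to be one:
$$
y_i=\mu_i+z_i,\quad i=1,\ldots,N,
$$
with independent $N(0,1)$ variables $z_i$. For $S\subseteq\{1,\ldots,N\}$, let $y_S$ be the vector equal to $y$ on $S$ and to zero elsewhere. The Euclidean norm is denoted by $\|\cdot\|$.

The prior of Abramovich et al.\ (2007) draws a size $\kappa\in\{0,\ldots,N\}$ with probability $\pi(\kappa)>0$, then a support of that size uniformly, and then independent $N(0,\gamma)$ means on the support. Put $b=\gamma/(1+\gamma)$. A support $S$ of size $\kappa$ has posterior probability proportional to
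$$
\pi(\kappa)\binom N\kappa^{-1}\prod_{i\in S}(1-b)^{1/2}e^{by_i^2/2}.
$$
The posterior mode $\hat S$ therefore minimizes $\|y_{S^c}\|^2+P(|S|)$, where
\begin{equation}\label{eq:pen}
P(\kappa)=\frac2b\log\left\{\binom N\kappa\pi(\kappa)^{-1}(1-b)^{-\kappa/2}\right\}\ge0.
\end{equation}
The estimator is $\hat\mu=y_{\hat S}$, which keeps the $|\hat S|$ observations of largest absolute value. Throughout, $0<\gamma_-\le\gamma\le\gamma_+<\infty$, so that $b$ lies in a fixed interval $[b_-,b_+]\subset(0,1)$.

\subsection{Upper error bounds}
\begin{proposition}\label{prop}
There are $C,c>0$, depending only on $\gamma_-$ and $\gamma_+$, such that for every $N$, every prior $\pi$, every $\mu\in\mathbb R^N$ and every $T\subseteq\{1,\ldots,N\}$,
$$
E(\|\hat\mu-\mu\|^2)\le C\left\{\|\mu_{T^c}\|^2+P(|T|)+1-\pi(0)+e^{-cN}\right\}.
$$
\end{proposition}

For comparison, Theorem 1 of Abramovich et al.\ (2007) assumes $\pi(\kappa)\le\binom N\kappa\exp\{-8(\gamma+3/4)^2\kappa\}$ and has a remainder of constant order. The small remainder in Proposition \ref{prop} matters for derivatives, where the levels carry exponentially growing weights.

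Let $h(x)=x\log(e/x)$ for $0<x\le1$ and $h(x)=1$ for $x>1$. This function is non-decreasing.

\begin{corollary}\label{cor:main}
Suppose that $\pi(N)\ge e^{-c_0N}$ and that, for some $0<\alpha<1$,
\begin{equation}\label{eq:prior}
\pi(\kappa)\ge(\kappa/N)^{c_2\kappa},\quad 1\le\kappa\le\alpha N.
\end{equation}
If $0<u\le2$, $x>0$ and $N^{-1}\sum_i|\mu_i|^u\le x$, then
$$
E(\|\hat\mu-\mu\|^2)\le C\left\{Nh(x)-\log\pi(0)+e^{-cN}\right\},
$$
where $C$ depends only on $\gamma_-,\gamma_+,c_0,c_2$ and $\alpha$.
\end{corollary}

Corollary \ref{cor:main} is all that the main theorem needs. For completeness, we also record the bounds of Abramovich et al.\ (2010, Proposition 1), whose second and fourth parts merge into one.

\begin{corollary}\label{cor:lp}
Let $N\ge2$, $0<p\le\infty$ and $N^{-1/p}\|\mu\|_p\le\eta$. Write $R=E(\|\hat\mu-\mu\|^2)$.
\begin{enumerate}
\item If $\pi(N)\ge e^{-c_0N}$, then $R\le CN$.
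\item If $\pi(0)\ge N^{-c_1N^{-\beta}}$ for some $\beta\ge0$, then $R\le C(N^{2/\min(p,2)}\eta^2+N^{-\beta}\log N)$.
\item If $p<2$, (\ref{eq:prior}) holds and $N^{-1}(2\log N)^{p/2}\le\eta^p\le\alpha\le e^{-1}$, then $R\le CN\eta^p(\log\eta^{-p})^{1-p/2}$.
\end{enumerate}
The constants do not depend on $N$, $\mu$, $\eta$ or $\alpha$.
\end{corollary}

\section{Wavelet estimation in the Gaussian white noise model}
\subsection{General algorithm}\label{sec:alg}
Take an orthonormal wavelet basis of regularity $r$ on $[0,1]$ (Cohen et al., 1993). It has $2^j$ wavelets at each level $j\ge j_0$ and finitely many scaling functions, which we assign to the level $j_0-1$. Let $\theta_j=\theta_j(f)$ be the vector of coefficients of $f$ at level $j$. The wavelet characterizations of Besov and Sobolev spaces give the following two facts (Meyer, 1992; Cohen et al., 1993; Johnstone \& Silverman, 2005). If $1/p<s<r$, then uniformly over $f\in B^s_{p,q}(M)$,
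\begin{equation}\label{eq:besov}
2^{-j/p}\|\theta_j\|_p\le C2^{-j(s+1/2)},\quad j\ge j_0.
\end{equation}
If $0\le m<r$ and the series below converges, then
\begin{equation}\label{eq:sob}
\|g^{(m)}\|_2^2\le C\sum_{j\ge j_0-1}2^{2mj}\|\theta_j(g)\|^2.
\end{equation}

Under (\ref{eq:wn}), the empirical coefficients $Y_{jk}$ are independent $N(\theta_{jk},\sigma^2/n)$ variables. Let $J=\log_2n$; rounding $J$ affects only constants. The estimator $\hat f_n$ keeps the empirical scaling coefficients and discards the levels $j\ge J$. At the levels $j_0\le j<J$ it keeps those $Y_{jk}$ that the procedure of Section \ref{sec:map} selects from $y_{jk}=n^{1/2}Y_{jk}/\sigma$. The variance ratio $\gamma_j\in[\gamma_-,\gamma_+]$ may depend on the level.

\subsection{Global wavelet estimator}
The global estimator pools all $N=2^J-2^{j_0}$ coefficients and uses one prior $\pi$ on the size of their support. The following is Theorem 1 of Abramovich et al.\ (2010).

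\begin{theorem}\label{th:global}
Let $0<p,q\le\infty$, $1/p<s<r$ and $M>0$. Suppose that $\pi(\kappa)\ge(\kappa/n)^{c_2\kappa}$ for $1\le\kappa\le\alpha n$, with fixed $c_2>0$ and $0<\alpha<1$. Then the global estimator satisfies
$$
\sup_{f\in B^s_{p,q}(M)}E(\|\hat f_n-f\|_2^2)=O\left\{(n^{-1}\log n)^{2s/(2s+1)}\right\},\quad n\to\infty.
$$
\end{theorem}

\subsection{Level-wise wavelet estimator}
The level-wise estimator treats each level on its own, with $N=2^j$ and a prior $\pi_j$.

\begin{theorem}\label{th:level}
Let $0<p,q\le\infty$, $1/p<s<r$ and $M>0$. Suppose that there are $\beta\ge0$, $c_0,c_1,c_2>0$ and $0<\alpha<1$ such that, for $j_0\le j<J$,
\begin{enumerate}
\item $\pi_j(0)\ge2^{-c_1j2^{-\beta j}}$;
\item $\pi_j(\kappa)\ge(\kappa2^{-j})^{c_2\kappa}$ for $1\le\kappa\le\alpha2^j$;
\item $\pi_j(2^j)\ge e^{-c_02^j}$.
\end{enumerate}
If $0\le m\le\beta/2$ and $m<\min\{s,(s+1/2-1/p)p/2\}$, then the level-wise estimator satisfies
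$$
\sup_{f\in B^s_{p,q}(M)}E(\|\hat f_n^{(m)}-f^{(m)}\|_2^2)=O\left(n^{-2(s-m)/(2s+1)}\right),\quad n\to\infty.
$$
\end{theorem}

This is Theorem 3 of Abramovich et al.\ (2010). They impose the second condition for $\kappa\le\alpha_j2^j$, where $\alpha_j\ge c_\alpha>0$, which implies ours with $\alpha=c_\alpha$. The case $m=\beta=0$ is their Theorem 2.

\section{Appendix}
The value of the constant $C$ may change from one occurrence to the next. We write $x_+=\max(x,0)$.

\subsection{Proof of Proposition \ref{prop}}\label{pf:prop}
We need two lemmas, one probabilistic and one deterministic.

\begin{lemma}\label{lem:mgf}
Let $U_\kappa=\max_{|A|=\kappa}\|z_A\|^2$. For $1\le\kappa\le N$ and $0\le t<1$,
$$
E(e^{tU_\kappa/2})\le\binom N\kappa^t(1-t)^{-\kappa/2}.
$$
\end{lemma}

{\sc Proof of Lemma \ref{lem:mgf}}. Put $v=1-t$. Let $g(w)=(2\pi w)^{-1/2}e^{-w/2}$ be the density of $z_1^2$, and let $Q(x)=\int_x^\infty g(w)\,dw$. Since $g$ is log-convex, H\"older's inequality gives
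\begin{equation}\label{eq:Q}
Q(vx)=\int_0^\infty g(w+vx)\,dw\le\int_0^\infty g(w+x)^vg(w)^{1-v}\,dw\le Q(x)^v.
\end{equation}
This is a familiar property of distributions with decreasing failure rate (Barlow \& Proschan, 1975).

Let $X=\max_{i>\kappa}z_i^2$, with $X=0$ if $\kappa=N$. A change of variable shows that $\int_x^\infty e^{tw/2}g(w)\,dw=v^{-1/2}Q(vx)$. By symmetry over the positions of the $\kappa$ largest squares, and then by conditioning on $X$,
$$
E(e^{tU_\kappa/2})=\binom N\kappa E\Big\{\prod_{i\le\kappa}e^{tz_i^2/2}\,\II(z_i^2>X)\Big\}
=\binom N\kappa v^{-\kappa/2}E\{Q(vX)^\kappa\}.
$$
At $t=0$ this identity says that $E\{Q(X)^\kappa\}=\binom N\kappa^{-1}$. Hence (\ref{eq:Q}) and Jensen's inequality give $E\{Q(vX)^\kappa\}\le\binom N\kappa^{-v}$, which proves the lemma.

\medskip
The second lemma is a form of the usual basic inequality for penalized least squares.

\begin{lemma}\label{lem:det}
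Let $y=\mu+z$ for arbitrary vectors $\mu$ and $z$. Let $F$ be a real function on subsets, and let $S$ minimize $\|y_{S^c}\|^2+F(S)$. Suppose that, for some $\rho>1$ and some $V$,
\begin{equation}\label{eq:dom}
\rho\|z_A\|^2\le F(A)+V\quad\mbox{for all }A.
\end{equation}
Then $\|y_S-\mu\|^2\le C\{\|\mu_{T^c}\|^2+F(T)+V\}$ for every $T$, where $C$ depends only on $\rho$.
\end{lemma}

{\sc Proof of Lemma \ref{lem:det}}. Write $\rho=1+2\epsilon$. Comparing $S$ with $T$ gives
$$
\|y_{T\setminus S}\|^2+F(S)\le\|y_{S\setminus T}\|^2+F(T)
\le(1+\epsilon)\|z_S\|^2+(1+\epsilon^{-1})\|\mu_{T^c}\|^2+F(T).
$$
By (\ref{eq:dom}) with $A=S$, it follows that
$$
\|y_{T\setminus S}\|^2+\epsilon\|z_S\|^2\le(1+\epsilon^{-1})\|\mu_{T^c}\|^2+F(T)+V.
$$
By (\ref{eq:dom}) with $A=T$, also $\|z_T\|^2\le F(T)+V$. The lemma follows on inserting these bounds in
$$
\|y_S-\mu\|^2=\|z_S\|^2+\|\mu_{S^c}\|^2\le\|z_S\|^2+\|\mu_{T^c}\|^2+2\|y_{T\setminus S}\|^2+2\|z_T\|^2.
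$$

\medskip
We now prove the proposition. Choose $\rho>1$ and $\omega<1$ such that, for all $b\in[b_-,b_+]$, the three numbers
$$
\rho b,\qquad 4^{\rho b-1}\,\frac{1-b}{1-\rho b},\qquad\frac{(1-b)^{1/2}}{1-\rho b/2}
$$
are at most $\omega$. All three are less than one at $\rho=1$, so this is possible by continuity and compactness. Condition (\ref{eq:dom}) holds with
$$
F(A)=P(|A|),\qquad V=\sum_{\kappa=1}^N\{\rho U_\kappa-P(\kappa)\}_+.
$$
By Lemma \ref{lem:det}, it remains to bound $E(V)$.

For $0<\lambda\le1$ we have $x_+\le2(\lambda b)^{-1}e^{\lambda bx/2}$. Hence (\ref{eq:pen}) and Lemma \ref{lem:mgf} with $t=\lambda\rho b$ give
$$
E\big[\{\rho U_\kappa-P(\kappa)\}_+\big]\le\frac2{\lambda b}\,\pi(\kappa)^\lambda\binom N\kappa^{\lambda(\rho b-1)}
\left\{\frac{(1-b)^\lambda}{1-\lambda\rho b}\right\}^{\kappa/2}.
$$
For $\kappa\le N/2$ take $\lambda=1$. Since $\binom N\kappa\ge(N/\kappa)^\kappa\ge4^{\kappa/2}$, the bound is at most $2\pi(\kappa)/b$. For $\kappa>N/2$ take $\lambda=1/2$, and the bound is at most $4\omega^{\kappa/2}/b$. Summing over $\kappa\ge1$ yields $E(V)\le C\{1-\pi(0)+\omega^{N/4}\}$, which proves Proposition \ref{prop}.

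\subsection{Proof of Corollary \ref{cor:main}}
From $\binom N\kappa\le(eN/\kappa)^\kappa$, (\ref{eq:pen}) and (\ref{eq:prior}),
\begin{equation}\label{eq:penup}
P(\kappa)\le CNh(\kappa/N),\quad1\le\kappa\le\alpha N,
\end{equation}
with $C$ independent of $\alpha$. Moreover, $P(N)\le CN$ and $P(0)+1-\pi(0)\le-C\log\pi(0)$.

If $x>\alpha$, apply Proposition \ref{prop} with $T=\{1,\ldots,N\}$ and note that $h(x)\ge\alpha$. If $x\le\alpha$, apply it with $T=\{i:|\mu_i|>1\}$. Both $|T|$ and $\|\mu_{T^c}\|^2$ are then at most $\sum_i|\mu_i|^u\le Nx$, so that
$$
\|\mu_{T^c}\|^2+P(|T|)\le CNh(x)+P(0).
$$
This proves Corollary \ref{cor:main}.

\subsection{Proof of Theorem \ref{th:level}}\label{pf:level}
Put
$$
u=\min(p,2),\qquad d=u(s+1/2),\qquad\nu=\frac{2m+1}{2s+1},\qquad L=n^{1/(2s+1)}.
$$
The condition $m<\min\{s,(s+1/2-1/p)p/2\}$ says exactly that $2m+1<d$, that is, $\nu<u/2$. Let $R_j=E(\|\hat\theta_j-\theta_j\|^2)$, where $\hat\theta_j=\theta_j(\hat f_n)$. By (\ref{eq:sob}), it suffices to show that $\sum_j2^{2mj}R_j\le Cn^{\nu-1}$. The scaling coefficients contribute $O(n^{-1})$.

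Power means increase with their exponent, so (\ref{eq:besov}) holds with $u$ in place of $p$. Thus the means $\mu_{jk}=n^{1/2}\theta_{jk}/\sigma$ satisfy
\begin{equation}\label{eq:level}
2^{-j}\sum_k|\mu_{jk}|^u\le C(L2^{-j})^d.
\end{equation}
Fix $w$ with $2m+1<w<d$. Since $h(x)\le C\min(1,x^{w/d})$, Corollary \ref{cor:main} gives
$$
nR_j\le C\left[2^j\min\{1,(L2^{-j})^w\}+j2^{-\beta j}+e^{-c2^j}\right],\quad j_0\le j<J.
$$
After multiplication by $2^{2mj}$, the first term decays geometrically on both sides of $2^j=L$, as is usual in wavelet risk calculations (Johnstone \& Silverman, 2005). The second is then at most $j$, because $2m\le\beta$, and the third is summable. Therefore
$$
\sum_{j=j_0}^{J-1}2^{2mj}R_j\le Cn^{-1}(L^{2m+1}+J^2)\le Cn^{\nu-1}.
$$

For $j\ge J$ we have $2^{2mj}R_j\le2^{2mj}\|\theta_j\|_u^2\le C2^{-\delta j}$, where
$$
\delta=2(s-m)+1-2/u=(1-\nu)+\{2s(1-\nu)-(2/u)(1-u/2)\}.
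$$
The term in braces is positive. This is clear if $u=2$, and otherwise it follows from $s>1/u$ and $\nu<u/2$. These levels therefore contribute at most $Cn^{-\delta}\le Cn^{\nu-1}$, which proves Theorem \ref{th:level}.

\subsection{Proof of Corollary \ref{cor:lp}}
For the first part, take $T=\{1,\ldots,N\}$ in Proposition \ref{prop}. For the second, take $T=\emptyset$ and use $\|\mu\|^2\le N^{2/\min(p,2)}\eta^2$ and $e^{-cN}\le CN^{-\beta}\log N$.

For the third, put $\xi=(\log\eta^{-p})^{1/2}$ and $K=N(\eta/\xi)^p$. The hypotheses give $1\le\xi^2\le\log N$, and hence $1\le K\le\alpha N$. Let $T=\{i:|\mu_i|>\xi\}$, or $T=\{1\}$ if that set is empty. Then $1\le|T|\le K$ and $\|\mu_{T^c}\|^2\le K\xi^2$. By (\ref{eq:penup}),
$$
P(|T|)\le CK(1+\xi^2+p\log\xi)\le CK\xi^2.
$$
Since $K\xi^2\ge1$, Proposition \ref{prop} gives $R\le CK\xi^2$, as required.

\subsection{Proof of Theorem \ref{th:global}}
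Index the pooled coefficients by $i=1,\ldots,N$, and let $b_i$ be the value of $b$ at the level of $i$. The posterior mode minimizes $\sum_{i\notin S}b_iy_i^2+F(S)$, where
$$
F(S)=2\log\binom N{|S|}-2\log\pi(|S|)-\sum_{i\in S}\log(1-b_i).
$$
We apply Lemma \ref{lem:det} after multiplying the $i$th coordinates of $y$, $\mu$ and $z$ by $b_i^{1/2}$.

Put $a=1+b_-/2$, so that $-\log(1-b_i)\ge ab_i$. Fix $1<\rho<\min(a,1/b_+)$, and then $\lambda>0$ so small that $e^{-\lambda a}<1-\lambda\rho$. For a set $I$ of indices, define
$$
V_I=\max_{A\subseteq I}\left\{\rho\|z_A\|^2-a|A|-\frac2{b_+}\log\binom{|I|}{|A|}\right\}.
$$
The bound $x_+\le2\lambda^{-1}e^{\lambda x/2}$ and Lemma \ref{lem:mgf} with $t=\lambda\rho$ give
$$
E(V_I)\le\frac2\lambda\sum_{\kappa\ge1}\left(\frac{e^{-\lambda a}}{1-\lambda\rho}\right)^{\kappa/2}\le C.
$$
Let $I(v)=\{i:b_i>v\}$. Since $b_i=\int_0^{b_+}\II(b_i>v)\,dv$ and $\binom{|I|}{|A\cap I|}\le\binom N{|A|}$, every set $A$ satisfies
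$$
\rho\sum_{i\in A}b_iz_i^2-F(A)\le\sum_{i\in A}b_i(\rho z_i^2-a)-2\log\binom N{|A|}\le\int_0^{b_+}V_{I(v)}\,dv.
$$
Lemma \ref{lem:det} now gives $E(\|\hat\mu-\mu\|^2)\le C\{\|\mu_{T^c}\|^2+F(T)+1\}$ for every $T$.

Take $T=\{1\}\cup\{i:\mu_i^2>\log n\}$ and put $L_*=(n/\log n)^{1/(2s+1)}$. The assumption $s>1/p$ implies $d>1$, so by (\ref{eq:level}),
$$
\sum_i\min(1,\mu_i^2/\log n)\le C\sum_j2^j\min\{1,(L_*2^{-j})^d\}\le CL_*.
$$
Hence $\|\mu_{T^c}\|^2\le CL_*\log n$. For large $n$ we also have $1\le|T|\le CL_*\le\alpha n$, so that $F(T)\le C|T|\log n\le CL_*\log n$. The pooled levels thus contribute at most
$$
Cn^{-1}L_*\log n=C(n^{-1}\log n)^{2s/(2s+1)}
$$
to the risk. The remaining levels were bounded in Section \ref{pf:level}, where we take $m=0$. This proves Theorem \ref{th:global}.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
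\item Abramovich, F., Grinshtein, V. \& Pensky, M. (2007). On optimality of Bayesian testimation in the normal means problem. {\em Ann. Statist.} {\bf 35}, 2261--2286. arXiv:0712.0904.
\item Abramovich, F., Grinshtein, V., Petsa, A. \& Sapatinas, T. (2010). On Bayesian ``testimation'' and its application to wavelet thresholding. {\em Biometrika} {\bf 97}, 181--198. arXiv:0912.4386.
\item Barlow, R. E. \& Proschan, F. (1975). {\em Statistical Theory of Reliability and Life Testing}. New York: Holt, Rinehart and Winston.
\item Birg\'e, L. \& Massart, P. (2001). Gaussian model selection. {\em J. Eur. Math. Soc.} {\bf 3}, 203--268.
\item Cavalier, L. \& Golubev, Yu. (2006). Risk hull method and regularization by projections of ill-posed inverse problems. {\em Ann. Statist.} {\bf 34}, 1653--1677.
\item Cavalier, L. \& Rei\ss, M. (2013). Model selection in a sparse heterogeneous framework. arXiv:1312.5839.
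\item Cohen, A., Daubechies, I. \& Vial, P. (1993). Wavelets on the interval and fast wavelet transforms. {\em Appl. Comput. Harmon. Anal.} {\bf 1}, 54--81.
\item Johnstone, I. M. \& Paul, D. (2014). Adaptation in some linear inverse problems. {\em Stat} {\bf 3}, 187--199. arXiv:1310.7149.
\item Johnstone, I. M. \& Silverman, B. W. (2005). Empirical Bayes selection of wavelet thresholds. {\em Ann. Statist.} {\bf 33}, 1700--1752.
\item Meyer, Y. (1992). {\em Wavelets and Operators}. Cambridge University Press.
\end{list}

\end{document}
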